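\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension bounds for planar elliptic measures]
{A short proof of the dimension bounds for planar elliptic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Guill\'en-Mola's extension of the theorems of Makarov
and Wolff to planar elliptic measures. Integrated over the pole, elliptic
measure depends on the matrix only through one vector field, and a symmetric
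matrix with determinant $1$ produces the same field. No Green function and no
boundary regularity are needed. We also show by examples that, for
non-symmetric matrices, the ellipticity constant in the theorem must be
understood in the sense of Murat and Tartar.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper simplifies the proof of the main theorem of \cite{GM}, which bounds
the dimension of a planar elliptic measure in terms of the ellipticity constant.

Let $\Omega\subset\R^2$ be a domain. We call a real measurable $2\times2$ matrix
$A$ on $\Omega$ uniformly elliptic, with ellipticity constant $\lambda\ge1$, if
\begin{equation}\label{MT}
\langle A(x)\xi,\xi\rangle\ge\lambda^{-1}|\xi|^2
\quad\text{and}\quad
\langle A(x)^{-1}\xi,\xi\rangle\ge\lambda^{-1}|\xi|^2
\end{equation}
for every $\xi\in\R^2$ and a.e.\ $x\in\Omega$. For symmetric $A$, this says that
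the eigenvalues lie in $[1/\lambda,\lambda]$. Put $L_A=-\divv(A\nabla\,\cdot\,)$,
and let $u_f$ be the Perron solution of $L_Au=0$ with continuous boundary data
$f$. The elliptic measure $\omega^p_{\Omega,A}$ is the probability measure on
$\partial\Omega$ determined by
\[
u_f(p)=\int_{\partial\Omega}f\,d\omega^p_{\Omega,A}.
\]
For $A=Id$ it is the harmonic measure $\omega^p_\Omega$. By Harnack's inequality
its null sets are the same for all poles $p$, so we often drop $p$. We say that
a measure \emph{has $\sigma$-finite $\HH^t$} if it is carried by a countable
union of sets of finite $\HH^t$ measure. Its dimension $\dim_\HH$ is the least
Hausdorff dimension of a set carrying it.

For $K\ge1$, $C>0$ and small $r>0$, set
\begin{equation}\label{gauge}
\varphi_{K,C}(r)=\bigl(r^{1/K}\varepsilon(r^K)\bigr)^{\frac{2K}{K+1}},
\qquad
\varepsilon(r)=\exp\Bigl(C\sqrt{\log\tfrac1r\,\log\log\log\tfrac1r}\Bigr).
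\end{equation}
The size of planar harmonic measure is described by the following theorems from
\cite{Mak} and \cite{Wol}. The second refines the bound
$\dim_\HH\omega_\Omega\le1$ of Jones and Wolff \cite{JW}.

\begin{theorem}[Makarov]\label{makarov}
For some absolute constant $C_M>0$, every simply connected planar domain
satisfies $\omega_\Omega\ll\HH^{\varphi_{1,C_M}}$.
\end{theorem}

\begin{theorem}[Wolff]\label{wolff}
The harmonic measure of every planar domain has $\sigma$-finite $\HH^1$.
\end{theorem}

Elliptic measures can be much more spread out. Sweezy \cite{Swe} pulled back the
Laplacian by quasiconformal mappings and obtained dimensions arbitrarily close
to $2$. David and Mayboroda \cite{DM} built an operator whose elliptic measure
is comparable to length on the four corner Cantor set. In the positive
direction, Wolff's theorem survives for Lipschitz matrices in sufficiently flat
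Reifenberg domains \cite{GPT}. For measurable matrices, Guill\'en-Mola obtained
the following result \cite[Theorem 1.3]{GM}, which is the one we reprove.

\begin{theorem}\label{main}
Let $A$ have ellipticity constant $\lambda$ in a domain $\Omega\subset\R^2$. Put
$K_\lambda=\lambda$ if $A$ is symmetric, and
$K_\lambda=\lambda+\sqrt{\lambda^2-1}$ otherwise. Then:
\begin{enumerate}
\item $\omega_{\Omega,A}$ has $\sigma$-finite $\HH^{2K_\lambda/(K_\lambda+1)}$;
\item $\omega_{\Omega,A}\ll\HH^{\varphi_{K_\lambda,C_M}}$ whenever $\Omega$ is
finitely connected.
\end{enumerate}
\end{theorem}

The plan of transporting Theorems \ref{makarov} and \ref{wolff} by a
$K_\lambda$-quasiconformal mapping is that of \cite{GM}, and the quasiconformal
theorems quoted in Section \ref{sec:qc} are also quoted there. We simplify two
steps.

The main one is the passage from elliptic to harmonic measure. In \cite{GM} one
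reduces to Wiener regular domains, localizes by capacity estimates, applies
Stoilow factorization to the Green function, identifies the result as a harmonic
Green function, and compares elliptic measures that share a Green function. Here
we solve $-\divv(A^T\nabla w)=1$ in $W^{1,2}_0(\Omega)$. One integration by
parts shows that $\int_\Omega\omega^x_{\Omega,A}\,dx$ depends only on the flux
$A^T\nabla w$. An explicit symmetric matrix $B$ with determinant $1$ satisfies
$B\nabla w=A^T\nabla w$, and $L_B$ is the Laplacian in quasiconformal
coordinates. This gives an exact identity in every bounded domain, Lemma
\ref{transfer}.

The other step is the distortion of Makarov's gauge. In \cite{GM} it rests on
the estimate for variable gauge contents in \cite[Lemma 4.4]{ACTUV}. We obtain
it from area distortion, one dyadic scale at a time.

One point in the statement needs care. In the arXiv version of \cite{GM}, the
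ellipticity constant is defined by
\begin{equation}\label{weak}
\langle A(x)\xi,\xi\rangle\ge\lambda^{-1}|\xi|^2
\quad\text{and}\quad |A(x)\xi|\le\lambda|\xi|.
\end{equation}
For symmetric matrices this is the same as \eqref{MT}. For non-symmetric
matrices, the value of $K_\lambda$ is taken in \cite{GM} from
\cite[Proposition 1.8]{AN}, whose hypothesis is the Murat--Tartar condition
\eqref{MT}. So \eqref{MT} is the condition under which the argument of \cite{GM}
applies. If $A$ only satisfies \eqref{weak}, then $\eta=A\xi/\lambda$ obeys
$\langle\eta,\xi\rangle\ge\lambda^{-2}|\xi|^2\ge\lambda^{-2}|\eta|^2$. Thus
$A/\lambda$, which has the same elliptic measure as $A$, satisfies \eqref{MT}
with constant $\lambda^2$, and we get the following.

\begin{coro}\label{cor}
Under \eqref{weak}, both conclusions of Theorem \ref{main} hold with
$\lambda^2+\sqrt{\lambda^4-1}$ in place of $K_\lambda$.
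\end{coro}

The order $\lambda^2$ cannot be improved.

\begin{prop}\label{examples}
There is an absolute constant $C$ such that, for arbitrarily large $\lambda$,
each of the following occurs for some matrix $A$ satisfying \eqref{weak}:
\begin{enumerate}
\item $\Omega$ is a bounded domain and
$\dim_\HH\omega_{\Omega,A}\ge2-C\lambda^{-2}$;
\item $\Omega$ is a rectangle and $\omega_{\Omega,A}$ gives positive mass to a
set of dimension at most $C\lambda^{-2}\log\lambda$.
\end{enumerate}
\end{prop}

Since $K_\lambda\le2\lambda$, the conclusions of Theorem \ref{main} give
$\dim_\HH\omega_{\Omega,A}\le2-\frac2{2\lambda+1}$ and, in a rectangle, zero
mass to sets of dimension below $\frac2{2\lambda+1}$. Hence both conclusions
become false for non-symmetric matrices if \eqref{MT} is replaced by
\eqref{weak}. The proof of Theorem \ref{main} occupies Sections
\ref{sec:prelim}--\ref{sec:proof} and does not use Proposition \ref{examples},
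which is proved in Section \ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}
The symbols $\lesssim$ and $\approx$ denote inequality and equality up to
multiplicative constants, and $|E|$ is the area of $E$. A domain is finitely
connected if its complement in the sphere $\widehat\C$ has finitely many
components. As usual, an unbounded domain is assumed to have non-polar
complement, so that its elliptic measure exists. In that case $\infty$ counts as
a boundary point in Perron's method, and it carries no mass.

We use two basic properties of Perron's method, see
\cite[Chapters 9 and 11]{HKM}. Neither requires regularity of the boundary.
\begin{itemize}
\item[(P1)] If $\Omega$ is bounded and $f\in C_c^\infty(\R^2)$, then
$u_f-f\in W^{1,2}_0(\Omega)$.
\item[(P2)] If $p\in\Omega\subset\Omega'$, then
$\omega^p_{\Omega,A}(E)\le\omega^p_{\Omega',A}(E)$ for all Borel sets
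$E\subset\partial\Omega\cap\partial\Omega'$.
\end{itemize}

\begin{rem}\label{finite}
Theorem \ref{makarov} holds for every bounded finitely connected domain $D$.
Indeed, let $E\subset\partial D$ be $\HH^{\varphi_{1,C_M}}$-null, and let $X$ be
a component of $\widehat\C\setminus D$. If $X$ is a point, it has no harmonic
measure. Otherwise the component $D'$ of $\widehat\C\setminus X$ containing $D$
is simply connected, and $\omega_D^p(E\cap X)\le\omega_{D'}^p(E\cap X)=0$ by
(P2) and Theorem \ref{makarov}. (If $\infty\in D'$, first apply a M\"obius map.
It preserves harmonic measure and, being locally Lipschitz, the null sets of
$\HH^{\varphi_{1,C_M}}$.)
\end{rem}

\subsection{Reduction to bounded domains}

\begin{lemma}\label{bounded}
If Theorem \ref{main} holds for bounded domains, it holds for all domains.
\end{lemma}

\begin{proof}
Let $\Omega$ be unbounded and $p\in\Omega$. Let $\Omega_j$ be the component of
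$\Omega\cap\{|x-p|<j\}$ containing $p$, which is finitely connected if $\Omega$
is. Write $\omega=\omega^p_{\Omega,A}$ and $\omega_j=\omega^p_{\Omega_j,A}$. We
claim that $\omega_j(\partial\Omega)\to1$.

Given $\tau>0$, choose a continuous compactly supported $0\le f\le1$ with
$u_f(p)>1-\tau$, and then $v$ in the lower Perron class of $f$ with
$v(p)>1-\tau$. Since $\limsup_{x\to\infty}v(x)\le0$, for large $j$ the upper
limits of $v$ on $\partial\Omega_j$ are bounded by the upper semicontinuous
function $\mathbf 1_{\partial\Omega}+\tau$. Hence
$1-\tau<v(p)\le\omega_j(\partial\Omega)+\tau$, and the claim follows.

By (P2), $\omega-\omega_j|_{\partial\Omega}$ is a positive measure, and its
total mass tends to $0$. So a subset of $\partial\Omega$ that is null for every
$\omega_j$ is null for $\omega$. This transfers (2) from the $\Omega_j$ to
$\Omega$. It also transfers (1): if $F_j$ carries $\omega_j$, then
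$\bigcup_jF_j$ carries $\omega$.
\end{proof}

\section{Quasiconformal mappings}\label{sec:qc}

A homeomorphism $\phi$ of $\R^2$ is $K$-quasiconformal if
$\phi\in W^{1,2}_{\rm loc}$ and $\|D\phi\|^2\le K\det D\phi$ a.e. Its inverse is
then $K$-quasiconformal too, and quasisymmetry gives
\begin{equation}\label{round}
(\diam\phi(Q))^2\lesssim|\phi(Q)|\quad\text{for every square }Q,
\end{equation}
with a constant depending on $K$. See \cite[Theorems 3.1.2 and 3.5.3]{AIM}.

\subsection{Isothermal coordinates}\label{sec:iso}
Let $B$ be a measurable symmetric matrix on $\R^2$ with determinant $1$ and
eigenvalues in $[1/K,K]$. The measurable Riemann mapping theorem
\cite[Theorem 5.3.4]{AIM}, applied to the Beltrami coefficient
$(b_{22}-b_{11}-2ib_{12})/(2+\tr B)$, gives a $K$-quasiconformal $\phi$ with
$D\phi\,B\,D\phi^T=(\det D\phi)\,Id$ a.e. Composition with $\phi$ or $\phi^{-1}$
preserves $W^{1,2}_{\rm loc}$, and the chain rule and change of variables
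\cite[Section 3.8]{AIM} yield
\[
\int_\Omega\langle B\nabla(u\circ\phi),\nabla(\psi\circ\phi)\rangle
=\int_{\phi(\Omega)}\langle\nabla u,\nabla\psi\rangle
\]
for $u\in W^{1,2}_{\rm loc}(\phi(\Omega))$ and compactly supported
$\psi\in W^{1,2}(\phi(\Omega))$. Thus $u$ is harmonic exactly when
$L_B(u\circ\phi)=0$. Being a homeomorphism of the plane, $\phi$ therefore
matches the Perron classes of the two operators, and
\begin{equation}\label{iso}
\omega^x_{\Omega,B}(E)=\omega^{\phi(x)}_{\phi(\Omega)}(\phi(E))
\quad\text{for $x\in\Omega$ and Borel }E\subset\partial\Omega.
\end{equation}

\subsection{Distortion under quasiconformal mappings}
We quote two theorems. In both, $\phi$ is a $K$-quasiconformal mapping of the
plane.

\begin{theorem}[{\cite{Ast}, see \cite[Theorem 13.1.5]{AIM}}]\label{area}
If $E$ is a Borel subset of a disk $D$, then
$|\phi(E)|\le C_K|\phi(D)|\,(|E|/|D|)^{1/K}$.
\end{theorem}

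\begin{theorem}[{\cite[Theorem 1.2]{ACTUV}}]\label{length}
If $E$ is compact and $\HH^1(E)<\infty$, then $\HH^{2K/(K+1)}(\phi(E))<\infty$.
\end{theorem}

The next lemma is the gauge distortion result of \cite[Section 3.1]{GM}. Area
distortion is enough to prove it, because for $K>1$ the factor
$\varepsilon(r^K)$ in \eqref{gauge} is much larger than $\varepsilon(r)$.

\begin{lemma}\label{gaugelemma}
Let $\phi$ be $K$-quasiconformal and $E$ be bounded. If
$\HH^{\varphi_{K,C}}(E)=0$, then $\HH^{\varphi_{1,C}}(\phi(E))=0$.
\end{lemma}

\begin{proof}
If $K=1$ then $\phi$ is affine, so let $K>1$. We omit $C$ from the notation. We
work at scales so small that $\varepsilon\ge1$ is decreasing while $\varphi_K$
and $\varphi_1(r)=r\varepsilon(r)$ are increasing. There
$\varphi_K(2r)\le2\varphi_K(r)$ and, separating the cases $d\le r$ and $d>r$,
\begin{equation}\label{split}
\varphi_1(d)\le(r+d)\,\varepsilon(r).
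\end{equation}

Let $m$ be large. Since $\HH^{\varphi_K}(E)=0$, we can cover $E$ by dyadic
squares that meet $E$, whose sides $\ell(Q)\le2^{-m}$ satisfy
$\sum_Q\varphi_K(\ell(Q))\le1$. Let $Q_1,\dots,Q_N$ be those of side $r=2^{-n}$,
so that $N\varphi_K(r)\le1$, and put $d_i=\diam\phi(Q_i)$. By Cauchy--Schwarz,
\eqref{round} and Theorem \ref{area},
\[
\sum_id_i\lesssim N^{\frac12}\Bigl|\phi\Bigl(\bigcup_iQ_i\Bigr)\Bigr|^{\frac12}
\lesssim N^{\frac12}(Nr^2)^{\frac1{2K}}
=\frac{(N\varphi_K(r))^{\frac{K+1}{2K}}}{\varepsilon(r^K)}
\le\frac1{\varepsilon(r^K)},
\]
with constants independent of $m$ and $n$. Also $N\le r^{-2/(K+1)}$ and
$\varepsilon(r^K)\ge\varepsilon(r)^{\sqrt K}$. So \eqref{split} gives
\[
\sum_i\varphi_1(d_i)\lesssim
r^{\frac{K-1}{K+1}}\varepsilon(r)+\varepsilon(r)^{1-\sqrt K}
\lesssim e^{-c\sqrt n}
\]
for some $c=c(K,C)>0$. Summing over $n\ge m$, we have covered $\phi(E)$ by sets
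whose $\varphi_1$-sum is $\lesssim\sum_{n\ge m}e^{-c\sqrt n}$. This tends to $0$
as $m\to\infty$.
\end{proof}

\section{Push-forward of harmonic measure and proof of Theorem
\ref{main}}\label{sec:proof}

The link between elliptic and harmonic measure is the following identity.

\begin{lemma}\label{transfer}
Let $A$ have ellipticity constant $\lambda$ in a bounded domain $\Omega$. There
is a $K_\lambda$-quasiconformal mapping $\phi$ of the plane such that
\[
\int_\Omega\omega^x_{\Omega,A}(E)\,dx
=\int_\Omega\omega^{\phi(x)}_{\phi(\Omega)}(\phi(E))\,dx
\quad\text{for all Borel }E\subset\partial\Omega.
\]
In particular, by Harnack's inequality, $\omega_{\Omega,A}(E)=0$ if and only if
$\omega_{\phi(\Omega)}(\phi(E))=0$.
\end{lemma}

We first deduce the theorem and then prove the lemma.

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{bounded} we may take $\Omega$ bounded. Let $K=K_\lambda$, and let
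$\phi$ be given by Lemma \ref{transfer}.

By Theorem \ref{wolff} and inner regularity, $\omega_{\phi(\Omega)}$ is carried
by countably many compact sets $F_i$ with $\HH^1(F_i)<\infty$. Then
$\omega_{\Omega,A}$ is carried by the sets $\phi^{-1}(F_i)$, and each of these
has finite $\HH^{2K/(K+1)}$ measure by Theorem \ref{length}. This proves (1).

Now let $\Omega$, and hence $\phi(\Omega)$, be finitely connected, and let
$E\subset\partial\Omega$ be a Borel set with $\HH^{\varphi_{K,C_M}}(E)=0$. Lemma
\ref{gaugelemma} gives $\HH^{\varphi_{1,C_M}}(\phi(E))=0$, so
$\omega_{\phi(\Omega)}(\phi(E))=0$ by Remark \ref{finite}. Therefore
$\omega_{\Omega,A}(E)=0$, which proves (2). \qed

\subsection{The flux and elliptic measure}
For bounded $\Omega$ and $\rho\in L^\infty(\Omega)$, let
$\omega_A^\rho=\int_\Omega\rho(x)\,\omega^x_{\Omega,A}\,dx$. The next lemma is
an integrated form of the classical Green formula for elliptic measure. For
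Theorem \ref{main} we need only $\rho=1$.

\begin{lemma}\label{flux}
If $w\in W^{1,2}_0(\Omega)$ solves $-\divv(A^T\nabla w)=\rho$, then
\[
\int_{\partial\Omega}f\,d\omega_A^\rho
=\int_\Omega\rho f-\int_\Omega\langle A^T\nabla w,\nabla f\rangle
\quad\text{for all }f\in C_c^\infty(\R^2).
\]
\end{lemma}

\begin{proof}
The left side is $\int_\Omega\rho\,u_f$. By (P1) we may test the equation for
$w$ with $u_f-f$, which gives
\[
\int_\Omega\rho\,(u_f-f)
=\int_\Omega\langle\nabla w,A\nabla u_f\rangle
-\int_\Omega\langle A^T\nabla w,\nabla f\rangle.
\]
The first term on the right vanishes, since $L_Au_f=0$ and
$w\in W^{1,2}_0(\Omega)$.
\end{proof}

It remains to produce a given flux with a symmetric matrix. Recovering a matrix
from a gradient and a flux is a known device \cite{IS,Cap}. In the plane it
corresponds to rewriting $\bar\partial f=\mu\,\partial f+\nu\,\overline{\partial f}$
as an ordinary Beltrami equation, as is done in \cite{AN,GM}.

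\begin{proof}[Proof of Lemma \ref{transfer}]
Write $K=K_\lambda$. By the Lax--Milgram theorem there is
$w\in W^{1,2}_0(\Omega)$ with $-\divv(A^T\nabla w)=1$. Put $\xi=\nabla w$ and
$\eta=A^T\xi$. Then
\begin{equation}\label{distortion}
|\xi|^2+|\eta|^2\le(K+K^{-1})\langle\xi,\eta\rangle\quad\text{a.e.\ in }\Omega.
\end{equation}
For symmetric $A$ this holds because $1+a^2\le(\lambda+\lambda^{-1})a$ for each
eigenvalue $a$. Otherwise $K+K^{-1}=2\lambda$, and \eqref{MT} shows that
$\langle\xi,\eta\rangle=\langle A\xi,\xi\rangle=\langle A^{-1}\eta,\eta\rangle$
is at least $\lambda^{-1}\max(|\xi|^2,|\eta|^2)$.

At the points of $\Omega$ where $\xi\ne0$, define
\[
B=\frac{MM^T}{\langle\xi,\eta\rangle},\qquad
M=\begin{pmatrix}\eta_1&-\xi_2\\ \eta_2&\xi_1\end{pmatrix},
\]
and put $B=Id$ in the rest of the plane. The matrix $B$ is symmetric and
positive. Where $\xi\ne0$ we have $\det M=\langle\xi,\eta\rangle$ and
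$M^T\xi=(\langle\xi,\eta\rangle,0)$, so
\[
\det B=1,\qquad B\xi=\eta,\qquad
\tr B=\frac{|\xi|^2+|\eta|^2}{\langle\xi,\eta\rangle}\le K+K^{-1}.
\]
Hence the eigenvalues of $B$ lie in $[1/K,K]$, and $B^T\nabla w=A^T\nabla w$
a.e.\ in $\Omega$. Lemma \ref{flux}, with $\rho=1$ and this same $w$, now applies
to both $A$ and $B$, and the two right sides agree. Thus
\[
\int_\Omega\omega^x_{\Omega,A}\,dx=\int_\Omega\omega^x_{\Omega,B}\,dx.
\]
Take $\phi$ as in Section \ref{sec:iso} and apply \eqref{iso}.
\end{proof}

The proof of Theorem \ref{main} is complete.

\section{The ellipticity constant. Proof of Proposition
\ref{examples}}\label{sec:examples}

Following the idea of David and Mayboroda \cite{DM}, we choose a solution first
and the matrix afterwards. The first example also borrows their self-similar
gluing. A similar gap between \eqref{MT} and \eqref{weak} is known in
homogenization, see the example of Marcellini recalled in
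\cite[Section 1.2]{AN}.

In this section points are written $z=(x,y)$, and implicit constants are
absolute. For small $\delta>0$ we construct a function $g$ and a divergence-free
field $F$ in $\Omega$ with
\begin{equation}\label{pair}
|F|\lesssim|\nabla g|\quad\text{and}\quad
\langle F,\nabla g\rangle\gtrsim\delta|\nabla g|^2>0\quad\text{a.e.}
\end{equation}
Let $A^T$ be multiplication by the complex number $F/\nabla g$, so that
$A^T\nabla g=F$. The matrix $\delta^{-1/2}A$ has the same elliptic measure as
$A$ and satisfies \eqref{weak} with $\lambda\approx\delta^{-1/2}$. Note also
that $\omega_A^\rho\ll\omega_{\Omega,A}$ for every bounded $\rho$.

\subsection{Large dimension}
Let $Q=[-2,2]^2$ and $s=(1-\delta)/2$, where $\delta\le1/2$. Let $X$ be the
Cantor set generated by the four maps $S_i(z)=sz+(\pm1,\pm1)$. Its dimension is
$d=\log4/\log(1/s)\ge2-C\delta$. Put $\Omega=(-2,2)^2\setminus X$.

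The part of the frame $Q\setminus\bigcup_iS_i(Q)$ in $\{0\le y\le x\}$ is a
hexagon. We prescribe two functions $g,h$ at its vertices:
\[
\begin{array}{c|cccccc}
&P_1&P_2&P_3&P_4&P_5&P_6\\ \hline
(x,y)&(0,0)&(2,0)&(2,2)&(2-\delta,2-\delta)&(2-\delta,\delta)&(\delta,\delta)\\
(g,h)&(2,0)&(4,0)&(4,2)&(1,2)&(1,1)&(1,0)
\end{array}
\]
Extend them affinely to the triangles $P_1P_5P_6$, $P_1P_2P_5$, $P_2P_3P_5$ and
$P_3P_4P_5$, and put $F=(\partial_yh,-\partial_xh)$. Each triangle has area
$\approx\delta$ and a side of length $\approx\delta$ along which $g$ changes by
at least $1$. The map $(g,h)$ sends it, preserving orientation, onto a
nondegenerate triangle independent of $\delta$. So $|\nabla g|\approx1/\delta$,
$|F|\lesssim1/\delta$ and
$\langle F,\nabla g\rangle=\det D(g,h)\approx1/\delta$. This gives \eqref{pair}.

Extend $g$ and $F$ to the frame by $g(Oz)=g(z)$ and $F(Oz)=OF(z)$, where $O$
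runs over the symmetries of $Q$. Since $h$ is constant on $P_6P_1$, $P_1P_2$ and
$P_3P_4$, the field $F$ is tangent to these sides and stays divergence-free. On
$\partial Q$ we have $g=4$, and the outward normal component of $F$ is $1$. On
$\partial S_i(Q)$ the corresponding values are $1$ and $1/(4s)$. Therefore the
rules
\[
g\circ S_i=g/4,\qquad F\circ S_i=F/(4s),\qquad g|_X=0
\]
extend $g$ continuously to $Q$, extend $F$ to a divergence-free field in
$\Omega$, and preserve \eqref{pair}. As $4s\ge1$, $g$ is Lipschitz and $F$ is
bounded.

Apply Lemma \ref{flux} to $w=g(4-g)\in W^{1,2}_0(\Omega)$, for which
$\rho=2\langle F,\nabla g\rangle$ is bounded. For $f\in C_c^\infty((-2,2)^2)$ we
have $fg\in W^{1,2}_0(\Omega)$, and so
\[
\int f\,d\omega_A^\rho
=2\int_\Omega\langle F,\nabla(fg)\rangle-4\int_\Omega\langle F,\nabla f\rangle
=-4\int_\Omega\langle F,\nabla f\rangle.
\]
Take $f=1$ near one square of generation $m\ge1$ and $f=0$ near the others. The
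flux of $F$ out of that square is $16\cdot4^{-m}$, so by the divergence theorem
the square has mass $64\cdot4^{-m}$. Thus $\omega_A^\rho|_X$ is a positive
multiple of $\HH^d|_X$, and $\dim_\HH\omega_{\Omega,A}\ge d$. This proves (1).

\subsection{Small dimension}
Let $\delta=1/n$ with $n\ge2$, and put $a_j=j/n$ and $b_j=2^{j-n}$ for
$1\le j\le n$. For an interval $I$ of the $x$-axis, let $T_I$ be the isosceles
triangle above it with base $I$ and height one quarter of the base. Write
$T=T_{[-2,2]}$.

We define a homeomorphism $G_1$ of $\{y\ge0\}$, symmetric about the $y$-axis. It
is the identity on $\{|x|+y\ge1\}$ and the dilation by $b_1/a_1$ on
$\{|x|+y\le a_1\}$. For $1\le j<n$, cut the trapezoid
$\{x,y\ge0,\ a_j\le x+y\le a_{j+1}\}$ into four triangles by joining its vertices
to the apex of $T_{[a_j,a_{j+1}]}$. Do the same with $b_j,b_{j+1}$, and map
corresponding triangles affinely. On them $DG_1=nb_jL$, where $L=Id$ on the
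bottom triangle. On the other three, $L$ fixes the vector $(2,1)$, $(0,1)$ or
$(2,-1)$, and multiplies $(-1,1)$ by $\frac1j$, $\frac3{2j+1}$ or $\frac2{j+1}$,
respectively. So $L$ is bounded and preserves the form $x+y$, and
\begin{equation}\label{L}
|Le_1|\approx|Le_2|\approx1,\qquad\det L\ge\delta.
\end{equation}

The points $\pm a_j$ cut $[-2,2]$ into $2n+1$ intervals $I_k$, and the points
$\pm b_j$ cut it into corresponding intervals $I_k'$. Let $S_k$ and $S_k'$ be the
orientation-preserving similarities taking $T$ onto $T_{I_k}$ and $T_{I_k'}$,
and let $p_k,q_k\le1/4$ be their ratios. Then $G_1=S_k'S_k^{-1}$ on $T_{I_k}$,
and $G_1$ is the identity outside $T$. So we obtain homeomorphisms by setting
$G_{m+1}=S_k'G_mS_k^{-1}$ on each $T_{I_k}$ and $G_{m+1}=G_1$ elsewhere. These
maps and their inverses converge uniformly, and they stabilize near each point
with $y>0$. The limit $G$ is a homeomorphism of $\{y\ge0\}$, locally piecewise
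affine in $\{y>0\}$, and on each piece $DG=cL$ with $c>0$ and $L$ as in
\eqref{L}.

Write $G^{-1}=(h,g)$ and $F=(-\partial_yh,\partial_xh)$. At corresponding points,
\[
|\nabla g|=\frac{|Le_1|}{c\det L},\qquad
F=\frac{Le_2}{c\det L}=\frac{\partial_yG}{\det DG},\qquad
\langle F,\nabla g\rangle=\frac1{c^2\det L}.
\]
This gives \eqref{pair}. Since $\langle F,\nabla g\rangle$ is the Jacobian of
$G^{-1}$, it follows that $\nabla g$ and $F$ are square integrable on bounded
sets. Outside $T$ we have $g=y$ and $A=Id$.

Let $\Omega=(-4,4)\times(0,4)$, and take $\zeta\in C_c^\infty((-4,4)^2)$ equal to
$1$ on $U=(-3,3)^2$. Then $w=\zeta g\in W^{1,2}_0(\Omega)$, and
$\rho=-\divv(A^T\nabla w)$ is bounded and vanishes in $U\cap\Omega$. For
$f\in C_c^\infty(U)$, Lemma \ref{flux} and a change of variables give
\[
\int f\,d\omega_A^\rho=-\int_\Omega\langle F,\nabla f\rangle
=-\int_{\{y>0\}}\partial_y(f\circ G)=\int_\R f(G(x,0))\,dx.
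\]
So the image $\nu$ under $G$ of normalized length on $[-2,2]$ satisfies
$\nu\ll\omega_{\Omega,A}$. It is the self-similar measure with ratios $q_k$ and
weights $p_k$. By the strong law of large numbers, the interval of generation $m$
containing a $\nu$-typical point has mass $e^{-m(H+o(1))}$ and length
$e^{-m(\chi+o(1))}$, where
\begin{align*}
H&=\sum_kp_k\log\frac1{p_k}\le\log(2n+1),\\
\chi&=\sum_kp_k\log\frac1{q_k}\ge\sum_{j=1}^{n-1}\frac{(n-j)\log2}{2n}
=\frac{(n-1)\log2}4.
\end{align*}
Hence $\nu$ is carried by a set of dimension at most
$H/\chi\lesssim n^{-1}\log n$. Since $\lambda^2\approx n$, this proves (2). \qed

\end{document}
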